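# Uniqueness for the nearly critical fractional Lane–Emden problem in convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $s\in(0,1)$ and every bounded convex domain in $\mathbb R^n$, $n\ge2$, we prove that the slightly subcritical fractional Lane–Emden problem has exactly one positive solution, and that it is nondegenerate. No symmetry, boundary regularity or energy bound is assumed. This solves a problem of De Marchis, Ianni and Saldaña. We also prove that the fractional Robin function of a convex domain has positive definite Hessian, which answers a question of Djitte and Sueur. Both results also hold for polyharmonic operators with Navier conditions.

## 1. Introduction

Let $n\ge2$ and let $\Omega\subset\mathbb R^n$ be open, bounded and convex. We study
$$(-\Delta)^su=u^p,\quad u>0\ \text{ in }\Omega,\qquad 1<p<p_*:=\frac{n+2s}{n-2s},\tag{1}$$
in two settings.

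- **(F)** $0<s<1$, $(-\Delta)^s$ is the integral (restricted) fractional Laplacian, and $u=0$ outside $\Omega$.
- **(N)** $s$ is a positive integer with $2s<n$, and $(-\Delta)^s$ is the $s$-th power of the Dirichlet Laplacian (Navier conditions).

Put $\alpha=n-2s$ and $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. Let $S(x)=\gamma_{n,s}|x|^{-\alpha}$ be the fundamental solution and $G$ the Green function. The regular part is $H(x,y)=S(x-y)-G(x,y)$, and the Robin function is $R(x)=H(x,x)$. We use the same letter for a kernel and its integral operator.

A *solution* is a positive $u\in L^{p+1}(\Omega)$ with $u=Gu^p$, that is, a weak solution in the energy space. Solutions are bounded, by the usual subcritical Hardy–Littlewood–Sobolev bootstrap. The operator
$$\mathcal L_uv=G(pu^{p-1}v)$$
is compact, self-adjoint and nonnegative on $L^2(u^{p-1}dx)$. Its kernel is positive and $\mathcal L_uu=pu$, so $p$ is its largest eigenvalue and is simple. The solution is nondegenerate with Morse index one exactly when the second eigenvalue of $\mathcal L_u$ is less than $1$.

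### Previous results

For $s=1$, uniqueness in convex domains is Dancer's conjecture. It was recently proved in the plane [3, 1]. For $n\ge3$ and $p$ near $p_*$, Li, Wei and Zou [15] proved it in smooth convex domains, assuming that $R$ is a Morse function. Li, Liu and Ma have since verified that assumption (see [18]).

In case (F), uniqueness is known in the following situations:

- in smooth domains for $p$ near $1$, and perturbatively for $s$ near $1$ [7];
- in intervals, and among solutions of Morse index one in balls [9, 5];
- for $p$ near $p_*$, in smooth domains that are symmetric and convex in $n$ orthogonal directions.

The last result is due to De Marchis, Ianni and Saldaña [6]. They expect it to hold in general convex domains, and call this "an extremely challenging open problem".

One obstacle is the Robin function. Its convexity for $s=1$ is due to Caffarelli–Friedman and Cardaliaguet–Tahraoui [2]. Liang and Wang [18] proved strict convexity for *spectral* powers of the Dirichlet Laplacian. In $C^{2,\vartheta}$ domains they also obtained $D^2R>0$ at the critical point, and everywhere if $s<1$ or $n>3s$. Their work does not cover (F), where convexity was posed as an open problem by Djitte and Sueur [8].

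### New results

**Theorem 1.** Assume (F) or (N), and let $\Theta\ge2$. There is $p_0=p_0(n,s,\Theta)<p_*$ with the following property. If $\Omega$ is convex with diameter at most $\Theta$ times its inradius, and $p_0<p<p_*$, then (1) has exactly one solution. This solution is nondegenerate and has Morse index one.

**Theorem 2.** Assume (F) or (N). In every bounded convex domain, $R$ is smooth, $R\to\infty$ at the boundary, and $D^2(R^{-1/\alpha})$ is negative definite at every point. Hence $D^2R>0$, and $R$ has exactly one critical point.

Even for $s=1$, Theorem 1 removes the smoothness assumption on $\Omega$. We make no claim about exponents far from $p_*$.

### Method

The spectral argument comes from Liang, Peng, Tian and Wang [17], who studied a biharmonic problem with large exponent in dimension four. They use Green's representation to capture a sup-normalized eigenfunction at the bubble scale. They then expand it into a monopole and a dipole, and read off the eigenvalue from bilinear Pohozaev identities. In Section 5 we replace their boundary integrals by commutation identities for $S$, so that the argument applies to nonlocal operators.

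This argument needs two inputs: $D^2R>0$, and the fact that every solution is a single interior bubble. We derive both from one formula for $G$. The local blow-up analysis follows ideas of Schoen and Y. Y. Li, in the integral form of [13]. For $s=1$, the exclusion of multiple bubbles by convexity goes back to [11], and the spectral picture to [10]. Averaging concave distance functions was used for a different function in [20].

## 2. The Green function of a convex domain

Let $b$ be the Brownian bridge from $0$ to $0$ on $[0,1]$ associated with the generator $\Delta$, and let $\|b\|=\max|b|$. Its law is rotation invariant and has full support among continuous loops at $0$. All moments of $\|b\|$ are finite. Put
$$k(r,d)=\frac{2}{(4\pi)^{n/2}\Gamma(s)}\,r^{-\alpha-1}e^{-d^2/4r^2},\qquad\text{so that}\quad S(x)=\int_0^\infty k(r,|x|)\,dr .$$

**Lemma 1.** There is a random set $I\subset[0,1]$, independent of $b$, that contains $0$, $1$ and a point of $(0,1)$, and has the following property. For every bounded convex $\Omega$, define
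$$\rho(x,y)=\sup\{r\ge0:\ (1-\sigma)x+\sigma y+rb(\sigma)\in\Omega\ \text{ for all }\sigma\in I\}.$$
Then $\rho$ is almost surely finite, positive and concave on $\Omega\times\Omega$, and
$$G(x,y)=\mathbb E\int_0^{\rho(x,y)}k(r,|x-y|)\,dr,\qquad H(x,y)=\mathbb E\int_{\rho(x,y)}^\infty k(r,|x-y|)\,dr.\tag{2}$$

*Proof.* The admissible triples $(x,y,r)$ form a convex set containing $\Omega\times\Omega\times\{0\}$. So the admissible $r$ form an interval, and $\rho$ is concave. It is finite because $b$ almost surely does not vanish identically on $I$. Let $\nu$ be the outer normal at a boundary point nearest to $x$. Convexity gives
$$\frac{\min(\delta(x),\delta(y))}{\|b\|}\le\rho(x,y)\le\frac{\delta(x)+|x-y|}{\sup_I b\cdot\nu}.\tag{3}$$

In case (N), take $I=[0,1]$. We have $G=\Gamma(s)^{-1}\int_0^\infty t^{s-1}p^\Omega_t\,dt$. The Dirichlet heat kernel $p_t^\Omega$ is the free heat kernel times the probability that the bridge from $x$ to $y$ stays in $\Omega$. Substituting $t=r^2$ gives (2).

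In case (F), $G(x,\cdot)$ is the occupation density of $x+W(\mathsf T_t)$ killed on leaving $\Omega$. Here $W$ is Brownian motion and $\mathsf T$ is an independent subordinator with $\mathbb Ee^{-\lambda\mathsf T_t}=e^{-t\lambda^s}$.

For fixed $t$, the path $(\mathsf T_{t\theta})_{\theta\le1}$ has the law of $(t^{1/s}\mathsf T_\theta)_{\theta\le1}$. Put $I=\{\mathsf T_\theta/\mathsf T_1:0\le\theta\le1\}$ and $r^2=t^{1/s}\mathsf T_1$. Conditioning on $\mathsf T$ and on $x+W(r^2)=y$ gives, for almost every $y$,
$$G(x,y)=\mathbb E\int_0^\infty(4\pi r^2)^{-n/2}e^{-|x-y|^2/4r^2}\,\mathbf 1_{\{r<\rho(x,y)\}}\,dt .$$
Now $dt=2s\,r^{2s-1}\mathsf T_1^{-s}dr$, and
$$\mathbb E\,\mathsf T_1^{-s}=\frac1{\Gamma(s)}\int_0^\infty\lambda^{s-1}e^{-\lambda^s}d\lambda=\frac1{s\Gamma(s)}.$$
Reweight the law of $\mathsf T$ by the probability density $s\Gamma(s)\mathsf T_1^{-s}$. This keeps $b$ independent of $I$ and gives (2) almost everywhere. By (3) and dominated convergence, the formula for $H$ is continuous, so (2) holds everywhere. ∎

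The event $\mathcal E_\nu=\{\|b\|\le2,\ \sup_Ib\cdot\nu\ge1\}$ has positive probability, independent of $\nu$. Thus (2) and (3) give, with constants depending only on $n$ and $s$,
$$\begin{gathered}0<G<S,\qquad H(x,y)\le C\min(\delta(x),\delta(y))^{-\alpha},\qquad R\ge c\,\delta^{-\alpha},\\ G(x,y)\ge c|x-y|^{-\alpha}\quad\text{if }|x-y|\le\tfrac34\delta(x).\end{gathered}\tag{4}$$

**Lemma 2.** With $C_l=C_l(n,s)$,
$$|\nabla_x^lG(x,y)|\le \frac{C_l\,G(x,y)}{\min(\delta(x),|x-y|)^{l}},\qquad|\nabla^l_xH(x,y)|\le \frac{C_l\,H(x,y)}{\delta(x)^{l}}.$$
Moreover, $H\in C^\infty(\Omega\times\Omega)$, with local bounds depending only on $n$, $s$ and the distance to the boundary.

*Proof.* Let $h$ be $G(\cdot,y)$ or $H(\cdot,y)$. Take a ball $B_r\subset\Omega$, avoiding $y$ in the first case, and place its centre at $0$. We show that $|\nabla^lh(0)|\le C_lr^{-l}h(0)$.

In case (F), $h$ is nonnegative on $\mathbb R^n$ and $s$-harmonic in $B_r$. It suffices to differentiate the Poisson kernel $c\,(r^2-|x|^2)^s(|z|^2-r^2)^{-s}|x-z|^{-n}$ at $x=0$.

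In case (N), we use induction on $s$. The function $g=-\Delta h\ge0$ is the corresponding kernel of order $s-1$, or zero if $s=1$. By induction, $g\asymp g(0)$ and $|\nabla^lg|\le C_lr^{-l}g(0)$ on $B_{r/2}$. On that ball, $h$ is a nonnegative harmonic function plus the Green potential of $g$. Hence $r^2g(0)\le Ch(0)$, and interior estimates give the claim.

By symmetry, $(\Delta_x^l+\Delta_y^l)H$ is locally bounded for every $l$. Elliptic regularity gives the last assertion. ∎

Integrating these bounds along segments gives Harnack inequalities for $G(\cdot,y)$, which we use freely.

**Proof of Theorem 2.** Smoothness and divergence at the boundary have been shown. Write $\rho(x)=\rho(x,x)$. By (2), $R=c_0\,\mathbb E\rho^{-\alpha}$ for a constant $c_0>0$.

Fix $x$ and a unit vector $e$. Let $Q$ be the right derivative of $\log\rho(x+te)$ at $t=0$. By concavity,
$$\rho(x+te)\le\rho(x)(1+Qt)\quad\text{for }|t|<\delta(x).$$
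In particular $|Q|\le1/\delta(x)$. The function $t\mapsto\rho(x+te)^{-\alpha}$ is convex. Monotone convergence for its first differences and Fatou's lemma for its second differences give
$$\partial_eR=-\alpha c_0\,\mathbb E[\rho^{-\alpha}Q],\qquad\partial_e^2R\ge\alpha(\alpha+1)c_0\,\mathbb E[\rho^{-\alpha}Q^2].$$

We claim that $Q$ is not almost surely constant. Condition on $I$ and pick $\sigma_0\in I\cap(0,1)$. Let $b_0=\chi e$, where $\chi$ is the tent function on $[0,1]$ with maximum $1$ at $\sigma_0$. For this loop, $\rho(x+te)=\rho(x)-t$.

The number $1/\rho(x)$ is the supremum over $\sigma\in I$ of the Minkowski gauge of $\Omega-x$ at $b(\sigma)$. It is therefore continuous in $b$. Fix a small $t>0$. For all $b$ uniformly close to $b_0$ we get $\rho(x-te)>\rho(x)$, and so $Q<0$. Likewise $Q>0$ for $b$ close to $-b_0$. Both events have positive probability, which proves the claim.

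The Cauchy–Schwarz inequality is therefore strict, and
$$R\,\partial_e^2R>\frac{\alpha+1}{\alpha}(\partial_eR)^2 .$$
This is equivalent to $\partial_e^2(R^{-1/\alpha})<0$. ∎

Suppose now that $B_1\subset\Omega\subset B_D$, with balls centred at $0$. For $\lambda>1$ put $K_\lambda=(G_{\lambda\Omega}-G)/(\lambda-1)\ge0$. Since $G_{\lambda\Omega}(x,y)=\lambda^{-\alpha}G(x/\lambda,y/\lambda)$, as $\lambda\downarrow1$ these kernels converge locally uniformly to
$$K=\alpha H+x\cdot\nabla_xH+y\cdot\nabla_yH .$$

**Lemma 3.** We have $K>0$. For $0<\theta\le\frac12$,
$$K(x,y)\ge c\,\delta(x)^{-\alpha-1}\ \text{ if }|x-y|\le\tfrac12\delta(x),\qquad K(x,y)\ge c_\theta G(x,y)\ \text{ if }|x-y|\ge\theta\delta(x).$$
The constants depend only on $n,s,D,\theta$.

*Proof.* Since $\lambda\Omega\supset\Omega+(\lambda-1)B_1$, we have $\rho_{\lambda\Omega}\ge\rho+(\lambda-1)/\|b\|$. By (2) and Fatou's lemma,
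$$K(x,y)\ge\mathbb E\big[k(\rho(x,y),|x-y|)/\|b\|\big]>0 .$$
If $|x-y|\le\delta(x)/2$, then $\delta(x)/4\le\rho\le3\delta(x)/2$ on $\mathcal E_\nu$. This proves the first bound.

For the second bound in case (F), let $B=B(x,\theta\delta(x)/2)$ and $h=G\mathbf 1_B/|B|$. Then $h\le C\delta(x)^{-\alpha}$. For $\lambda$ near $1$, the first bound gives $K_\lambda(x,\cdot)\ge ch$ on $\overline B$. The same inequality holds outside $\Omega$, where $h=0$. Both functions are continuous and $s$-harmonic in $\Omega\setminus\overline B$, so it holds everywhere by the maximum principle. Let $\lambda\downarrow1$, and use the Harnack inequality $h(y)\ge cG(x,y)$ for $|x-y|\ge\theta\delta(x)$.

In case (N), indicate the order by a superscript, with kernels of order $0$ equal to zero. Off the diagonal,
$$-\Delta_y(K^{(s)}-cG^{(s)})=K^{(s-1)}-cG^{(s-1)}.$$
By induction, this is nonnegative for $|x-y|>\theta\delta(x)$ if $c$ is small. On $|x-y|=\theta\delta(x)$ we have $K^{(s)}\ge cG^{(s)}$ by the first bound. Also $G^{(s)}(x,\cdot)$ vanishes at $\partial\Omega$. The maximum principle finishes the proof. ∎

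## 3. Two estimates for solutions

If $u$ solves (1), so does its *rescaling* $\ell^{2s/(p-1)}u(x_0+\ell\,\cdot)$ on $(\Omega-x_0)/\ell$. We write $f=u^p$.

**Lemma 4.** Suppose that $r\le\delta(x_0)/2$ and $r^{2s}u^{p-1}\le N$ on $B(x_0,r)$. Then $u\asymp u(x_0)$ on $B(x_0,r/4)$, and $|\nabla^lu(x_0)|\le C_lr^{-l}u(x_0)$. The constants depend only on $n,s,N,l$.

*Proof.* Rescale so that $x_0=0$ and $r=1$. Let $M=\sup_{B_1}(1-|x|)^\alpha u(x)$. For $x\in B_1$ put $t=\theta(1-|x|)$, where $\theta\le\frac12$.

If $|y-x|\ge t$, then $G(x,y)\le Ct^{-\alpha}G(0,y)$. This follows from (4) when $|y|\le3/2$, and from Lemma 2 otherwise. Splitting $u(x)=Gf(x)$ at $|y-x|=t$ gives
$$M\le CN\theta^{2s}M+C\theta^{-\alpha}u(0).$$
Taking $\theta$ small yields $M\le Cu(0)$. The same argument on $B(x,1/2)$ gives $u(0)\le Cu(x)$ for $x\in B_{1/4}$.

For a cutoff $\eta$ supported in $B_{1/4}$, write
$$u=S*(\eta f)-H(\eta f)+G((1-\eta)f).$$
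By Lemma 2, the derivatives of the last two terms are $O(u(0))$ on compact subsets of the interior of $\{\eta=1\}$. The Riesz potential gains any number of derivatives less than $2s$ in Hölder spaces. Iterating on nested balls gives the derivative bounds. ∎

Put
$$E=\int_\Omega u^{p+1},\qquad\tau=\frac{2n}{p+1}-\alpha>0 .$$
Note that $\tau\to0$ as $p\to p_*$. The following Pohozaev inequality needs no boundary regularity.

**Lemma 5.** If $B_1\subset\Omega$, then $\iint K(x,y)f(x)f(y)\,dx\,dy\le\tau E$.

*Proof.* In this proof constants may depend on $u$. Barriers give $u\le C\delta^{\min(s,1)}$. In case (N), compare with a slab. In case (F), this is the bound $|Gg|\le C\|g\|_\infty\delta^s$, valid under the exterior ball condition [21, Lemma 2.7].

By Lemma 4, $|\nabla f|\le Cf/\delta$. So $f$, extended by zero, lies in $W^{1,1}(\mathbb R^n)\cap C_c(\mathbb R^n)$. Let $f_\lambda=f(\lambda\,\cdot)$ and $g=f_\lambda-f$. As $\lambda\downarrow1$,
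$$\langle Gg,g\rangle\le C\|g\|_1\|g\|_\infty=o(\lambda-1).$$
Hölder's inequality gives $\int uf_\lambda\le\lambda^{-np/(p+1)}E$. Hence
$$\lambda^{\alpha-2n}\langle G_{\lambda\Omega}f,f\rangle=\langle Gf_\lambda,f_\lambda\rangle\le(2\lambda^{-np/(p+1)}-1)E+o(\lambda-1).$$
Thus $\langle K_\lambda f,f\rangle\le\tau E+o(1)$, and Fatou's lemma applies. ∎

## 4. Every solution is a single bubble

Consider solutions $u_j$ with $p_j\to p_*$, on convex domains $\Omega_j$ whose ratio of diameter to inradius is at most $\Theta$. By similarities and Blaschke's selection theorem, we may assume that
$$B_1\subset\Omega_j\subset B_D,\qquad\Omega_j\to\Omega_\infty,\qquad\nabla R_\infty(0)=0 .$$
Domain monotonicity, scaling and Lemma 2 give $H_j\to H_\infty$ in $C^\infty_{\rm loc}$. We suppress $j$ and pass to subsequences freely. Constants are independent of $j$, and $\langle x\rangle=1+|x|$.

We use the classification of [4, 16]: every positive locally bounded solution of $w=S*w^{p_*}$ on $\mathbb R^n$ is a *bubble*, that is, a translated rescaling of
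$$U(x)=(1+c_{n,s}|x|^2)^{-\alpha/2}.$$
Put $m_0=\int U^{p_*}$ and $E_0=\int U^{p_*+1}$.

**Lemma 6.** Let $w$ be rescalings of $u$ whose domains exhaust $\mathbb R^n$. If they are locally uniformly bounded, then a subsequence converges in $C^2_{\rm loc}$ to zero or to a bubble.

*Proof.* Lemma 4 gives a limit $w_\infty$. By (4), the rescaled regular parts tend to zero locally uniformly. Let $h_N\ge0$ be the contribution of $\{|y|>N\}$ to the Green representation of $w$. By Lemma 2, $|\nabla h_N|\le Ch_N/N$ on $B_{N/2}$.

Letting $j\to\infty$ and then $N\to\infty$, we find $w_\infty=S*w_\infty^{p_*}+c$ with a constant $c\ge0$. If $c>0$, the convolution diverges. So $c=0$. ∎

A tilde marks objects belonging to a rescaled domain.

**Lemma 7.** Let $w$ be rescalings with $w\to U$ in $C^2_{\rm loc}$. Suppose that $L\to\infty$, $L\le\tilde\delta(0)/2$, and $|x|^{2s}w^{p-1}\le C$ on $B_L$. Then $w\le CU$ on $B_{L/2}$, and
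$$(E_0+o(1))\tau+\alpha m_0\int_{|y|>L}\tilde G(0,y)w^p\,dy\le\alpha m_0^2\tilde R(0)+o(L^{-\alpha}).$$

*Proof.* By Lemma 4,
$$|\nabla w|\le Cw/\langle x\rangle\quad\text{on }B_{L/2}.\tag{5}$$

*Step 1.* Suppose that $r\to\infty$, $r\le L/8$ and $w\le CU$ on $B_r$. By (5), such a bound also holds on $B_{4r}$. Take a cutoff $\eta$ equal to $1$ on $B_{2r}$, supported in $B_{3r}$, with $|\nabla\eta|\le C/r$. Put
$$g=\eta w^p,\qquad h=\tilde G((1-\eta)w^p),\qquad\phi=w-S*g=h-\tilde Hg .$$
We have $h\le w\le Cr^{-\alpha}$ for $r\le|x|\le3r$, and $|\nabla h|\le Ch/r$ on $B_r$. With (4) and Lemma 2, this gives $|\phi|\le Cr^{-\alpha}$ on $B_{3r}$ and $|\nabla\phi|\le Cr^{-\alpha-1}$ on $B_r$. It also gives
$$\phi(0)=h(0)-m_0\tilde R(0)+o(r^{-\alpha}).$$

Let $\Lambda g=x\cdot\nabla g+(n-\frac\alpha2)g$. Homogeneity of $S$ implies $\int(S*g)\Lambda g=0$, so $\int w\Lambda g=\int\phi\Lambda g$. Integration by parts gives
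$$\int w\Lambda g=\frac\tau2\int\eta w^{p+1}+\frac1{p+1}\int w^{p+1}x\cdot\nabla\eta=\frac\tau2(E_0+o(1))+o(r^{-\alpha}).$$
Since $|\Lambda g|\le C\langle x\rangle^{-n-s}$ and $\int\Lambda g=-\frac\alpha2\int g$, dominated convergence gives $\int\phi\Lambda g=-\frac\alpha2m_0\phi(0)+o(r^{-\alpha})$. Therefore
$$(E_0+o(1))\tau+\alpha m_0h(0)=\alpha m_0^2\tilde R(0)+o(r^{-\alpha}).\tag{6}$$

*Step 2.* Let $r\le L/8$ be maximal with $w\le2U$ on $B_r$. Then $r\to\infty$. Suppose that $r/L\to0$ along a subsequence. Then $\tilde R(0)=o(r^{-\alpha})$, and (6) gives $h(0)=o(r^{-\alpha})$. By Harnack's inequality, $h=o(r^{-\alpha})$ on $\overline B_r$. On $|x|=r$ we obtain
$$w\le S*g+h=(m_0+o(1))S=(1+o(1))U,$$
which contradicts maximality.

So $r\ge cL$, and (5) extends the bound $w\le CU$ to $B_{L/2}$. Finally, apply (6) with $r=L/8$. ∎

### Peaks

Put $\mu(x)=u(x)^{-(p-1)/(2s)}$. Call $\xi$ a *candidate* if $\mu(\xi)\le\delta(\xi)$ and $u\le u(\xi)$ on $B(\xi,\mu(\xi))$. Choose a maximal set $P$ of candidates such that $|\xi-\xi'|\ge\max(\mu(\xi),\mu(\xi'))$ for distinct members. It is finite, and we call its members *peaks*.

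Every candidate $\zeta$ lies within distance $\mu(\zeta)$ of a peak. Indeed, $|\zeta-\xi|<\max(\mu(\zeta),\mu(\xi))$ for some peak $\xi$, and $|\zeta-\xi|<\mu(\xi)$ forces $\mu(\xi)\le\mu(\zeta)$.

We claim that
$$d(x):=\min(\delta(x),\operatorname{dist}(x,P))\le C\mu(x)\quad\text{in }\Omega.\tag{7}$$
Otherwise, let $x_0$ maximize $d/\mu$, with the maximum tending to infinity. Then $\mu\ge\mu(x_0)/2$ on $B(x_0,d(x_0)/2)$. By Lemma 6, the rescalings at $x_0$ with length $\mu(x_0)$ converge to a bubble. Its strict maximum produces a candidate, and hence a peak, within distance $O(\mu(x_0))$ of $x_0$. This contradiction proves (7).

For a peak $\xi$, put
$$d_\xi=\min(\delta(\xi),\operatorname{dist}(\xi,P\setminus\{\xi\})),\qquad M_\xi=u(\xi)\mu(\xi)^\alpha,\qquad e_\xi=u(\xi)^2\mu(\xi)^\alpha=\mu(\xi)^{-\tau\frac{p+1}{p-1}}.$$
Consider any sequence of peaks and any lengths $d\le d_\xi$ with $d/\mu(\xi)\to\infty$. By (7) and Lemma 6, $w=u(\xi+\mu(\xi)\,\cdot)/u(\xi)$ converges to $U$. Lemma 7 applies with $L=d/(2\mu(\xi))$. In the original variables it gives
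$$\int_{B(\xi,d/4)}f=(m_0+o(1))M_\xi,\qquad\int_{B(\xi,d/4)}u^{p+1}=(E_0+o(1))e_\xi,\tag{8}$$
$$(E_0+o(1))\tau e_\xi+\alpha m_0M_\xi\int_{|y-\xi|>d/2}G(\xi,y)f(y)\,dy\le M_\xi^2\big(\alpha m_0^2R(\xi)+o(d^{-\alpha})\big).\tag{9}$$

**Lemma 8.** There is $\theta\in(0,\frac18]$ such that $d_\xi\ge4\theta\delta(\xi)$ for all peaks and all large $j$.

*Proof.* Suppose not, and let $\xi$ minimize $d_\xi/\delta(\xi)$. Its nearest peak $\xi'$ is at distance $\ell=d_\xi=o(\delta(\xi))$. By minimality, every peak $\zeta$ within distance $O(\ell)$ of $\xi$ has $d_\zeta\ge\ell/2$.

Suppose first that $\mu(\xi)$ and $\mu(\xi')$ are both $o(\ell)$. Apply (8) and (9) with $d=\ell/2$. By (4), the integral in (9) is at least $cM_{\xi'}\ell^{-\alpha}$, while $R(\xi)=o(\ell^{-\alpha})$. Thus $M_{\xi'}=o(M_\xi)$. By symmetry $M_\xi=o(M_{\xi'})$, which is absurd.

So one of the two peaks, say $\zeta_0$, has $c\ell\le\mu(\zeta_0)\le\ell$. Rescale at $\xi$ with length $\ell$. The rescaled peaks converge to a discrete set. By (7) and the definition of a candidate, the rescaled solutions are locally bounded, except near peaks with $\mu=o(\ell)$.

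If such a peak exists at bounded rescaled distance, Lemma 7 shows that the rescaled solutions tend to zero on a small sphere around it. Since $n\ge2$, a Harnack chain (Lemma 4) avoiding the other peaks carries this to $\zeta_0$. But the rescaled value at $\zeta_0$ is at least $1$.

Hence the rescaled solutions are locally bounded on $\mathbb R^n$. By Lemma 6 they converge to a bubble with two distinct critical points, which is impossible. ∎

**Proposition 9.** Along a subsequence there are peaks $\xi\to0$ such that $\mu=\mu(\xi)\to0$ and $\mu^\tau\to1$. The functions $w=u(\xi+\mu\,\cdot)/u(\xi)$ converge to $U$ in $C^2_{\rm loc}$ and satisfy $w\le CU$ on their whole domains.

*Proof.* The balls $B_\xi=B(\xi,\theta\delta(\xi))$ are disjoint. Call a peak *tall* if $\delta(\xi)\ge N\mu(\xi)$. For a sufficiently large fixed $N$ and all large $j$, every tall peak satisfies
$$\int_{B_\xi}f\ge\frac{m_0}2M_\xi,\qquad\int_{B_\xi}u^{p+1}\le2E_0e_\xi,\qquad\tau e_\xi\le C(n,s)M_\xi^2\delta(\xi)^{-\alpha}.\tag{10}$$
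Otherwise a sequence of peaks with $\delta(\xi)/\mu(\xi)\to\infty$ would violate (8) or (9), taken with $d=4\theta\delta(\xi)$. Sums below run over tall peaks. Let $\mathcal A$ be the complement in $\Omega$ of their balls.

*Step 1: $\mathcal A$ carries little energy.* Let $x\in\mathcal A$ and $|y-x|<\theta\delta(x)/4$. Then $|y-\xi|\ge\theta\delta(\xi)/2$ for every tall peak $\xi$. We claim that $\delta(y)\le C\mu(y)$.

By (7), we may assume that $|y-\xi|\le C\mu(y)$ for some peak $\xi$. If $|y-\xi|\ge\theta\delta(\xi)/2$, then $\delta(y)\le C|y-\xi|$, and the claim follows. Otherwise $\xi$ is not tall, so $\delta(y)\le2N\mu(\xi)$. Since $\xi$ is a candidate, $\mu(\xi)\le\max(\mu(y),|y-\xi|)$, and the claim again follows.

By Lemma 4, $f\asymp f(x)$ on $B'=B(x,\theta\delta(x)/16)$. The first bound of Lemma 3 gives
$$\int_{B'}G(x,y)f(y)\,dy\le C\delta(x)^{-\alpha}\int_{B'}f\le C\int_{B'}K(x,y)f(y)\,dy .$$
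Outside $B'$, the second bound gives $G(x,\cdot)\le CK(x,\cdot)$. So $u\le CKf$ on $\mathcal A$, and Lemma 5 yields
$$\int_{\mathcal A}u^{p+1}\le C\tau E.\tag{11}$$
In particular, tall peaks exist, and $E\le4E_0\sum e_\xi$.

*Step 2: the energy is bounded, and tall peaks avoid the boundary.* By Lemma 5, Lemma 3 and (10),
$$\tau E\ge c\sum M_\xi^2\delta(\xi)^{-\alpha-1}\ge c\tau\sum\frac{e_\xi}{\delta(\xi)}.\tag{12}$$
Thus $\sum e_\xi/\delta(\xi)\le C_1\sum e_\xi$. The terms on the right with $\delta(\xi)<1/(2C_1)$ can be absorbed on the left.

By Lemma 8, the number of remaining peaks is bounded. For them, the last inequality in (10) gives $\mu(\xi)\ge c\tau^{1/\alpha}$, so $e_\xi\to1$. It follows that $\sum e_\xi/\delta(\xi)\le C$.

Every peak has $e_\xi\ge\frac12$, because $\mu(\xi)\le D$. Hence there are boundedly many tall peaks, they stay away from the boundary, and $E\le C$. By (12), $\mu(\xi)^\alpha\le C\tau\to0$ for each of them.

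*Step 3: there is only one tall peak.* We may assume that the tall peaks $\xi_1,\dots,\xi_m$ converge to points $a_1,\dots,a_m\in\Omega_\infty$. These are distinct by Lemma 8. By (8) and (11), $E\to mE_0$. By Lemma 7, $f\mathbf 1_{B_{\xi_i}}/M_{\xi_i}$ converges weakly to a point mass of size $m_0$ at $a_i$. By (9),
$$m_0^2M_{\xi_i}^2\ge(1-o(1))\frac{\tau E_0}{\alpha R_\infty(a_i)}.$$
Insert this in Lemma 5 and divide by $\tau E_0$. In the limit,
$$\sum_{i,l=1}^m\frac{K_\infty(a_i,a_l)}{\alpha\sqrt{R_\infty(a_i)R_\infty(a_l)}}\le m .$$
Now $K_\infty(a,a)=\alpha R_\infty(a)+a\cdot\nabla R_\infty(a)$. By Theorem 2, each diagonal term is at least $1$, with equality only if $a_i=0$. The other terms are positive by Lemma 3. Therefore $m=1$ and $a_1=0$.

*Step 4: the global bound.* Write $\xi=\xi_1$. Lemma 7 gives the required bound on $B_\xi$, and hence $G(f\mathbf 1_{B_\xi})\le CM_\xi$ on $\mathcal A$. Since $(p-1)n/(2s)\le p+1$, (11) gives $\|u^{p-1}\|_{L^{n/(2s)}(\mathcal A)}\to0$.

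Fix $t>np_*/(2s)$. The Hardy–Littlewood–Sobolev and Hölder inequalities give
$$\|u\|_{L^t(\mathcal A)}\le CM_\xi+o(1)\|u\|_{L^t(\mathcal A)}.$$
Consequently $\|G(f\mathbf 1_{\mathcal A})\|_\infty\le C\|u\|^p_{L^t(\mathcal A)}\le CM_\xi$. So $w\le C\mu^\alpha\le CU$ on the rescaled copy of $\mathcal A$. ∎

## 5. The linearized spectrum

**Proposition 10.** For the sequence in Proposition 9, the second eigenvalue of $\mathcal L_u$ is less than $1$ for all large $j$.

*Proof.* We work on $\tilde\Omega=(\Omega-\xi)/\mu$ and put $V=pw^{p-1}$. There $|x|\le2D/\mu$. Since $\mu^\tau\to1$,
$$V\le C\langle x\rangle^{-4s},\qquad w^p\le C\langle x\rangle^{-n-2s}.$$
Suppose that the conclusion fails. Along a subsequence there are $v$ and $0\le\kappa\le p-1$ with
$$\tilde G(Vv)=(1+\kappa)v,\qquad\int w^pv=0,\qquad\|v\|_\infty=1 .$$

*Step 1: capture at the bubble scale.* We have $|v|\le S*(V|v|)$. So a bound $|v|\le C\langle x\rangle^{-t}$ with $t\ge0$ improves to $|v|\le C\langle x\rangle^{-\min(t+s,\alpha)}$. After finitely many steps, $|v|\le C\langle x\rangle^{-\alpha}$. The maximum of $|v|$ is therefore attained in a fixed ball.

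The functions $S*(Vv)$ are equicontinuous, and $\tilde H(Vv)\to0$ locally uniformly. Hence $v\to v_\infty\ne0$ locally uniformly. The limit is an eigenfunction of $S*(p_*U^{p_*-1}\,\cdot\,)$ in $L^2(U^{p_*-1}dx)$. It is orthogonal to $U$ and has eigenvalue at least $1$.

By stereographic projection and the Funk–Hecke formula (see [19, 12]), the eigenvalues of this operator are
$$p_*\prod_{i=0}^{l-1}\frac{i+\alpha/2}{i+n-\alpha/2},\qquad l=0,1,2,\dots$$
The eigenspaces are $U$ times the pulled-back spherical harmonics of degree $l$. The eigenvalues decrease strictly and equal $1$ at $l=1$. Thus $\kappa\to0$ and
$$v_\infty=\beta_0\big(x\cdot\nabla U+\tfrac\alpha2U\big)+\beta\cdot\nabla U,\qquad(\beta_0,\beta)\ne0 .$$
Put $A=\int Vv$ and $T=|A|+\mu$. Dominated convergence and integration by parts give
$$A\to-\tfrac\alpha2m_0\beta_0.\tag{13}$$

*Step 2: monopole and dipole.* We claim that
$$|v|\le C\big(|A|\langle x\rangle^{-\alpha}+\langle x\rangle^{-\alpha-t}\big)\tag{14}$$
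holds with $t=1$. It holds with $t=0$. Assume it for some $t\in[0,1]$, and for $|x|\ge1$ write
$$(1+\kappa)v(x)=A\tilde G(x,0)+\int\big(\tilde G(x,y)-\tilde G(x,0)\big)Vv\,dy .$$
For $|y|\le|x|/(8D)$, Lemma 2 bounds the difference of kernels by $C|y||x|^{-\alpha-1}$. Elsewhere we bound it by $S(x-y)+S(x)$. Also
$$|Vv|\le C\big(|A|\langle y\rangle^{-n-2s}+\langle y\rangle^{-n-2s-t}\big).$$
Integrating gives (14) with $\min(1,t+s)$ in place of $t$. Iteration proves the claim.

Let $\eta(x)=\eta_0(\mu x)$, where $\eta_0\in C_c^\infty(B_{1/2})$ is a cutoff equal to $1$ on $B_{1/4}$. Put $g=\eta w^p$ and $q=\eta Vv$. Uniformly for $F$ in bounded subsets of $L^\infty(B_{1/2})\cap C^2(B_{1/8})$,
$$\int F(\mu y)q(y)\,dy=AF(0)-\mu m_0\,\beta\cdot\nabla F(0)+o(T).\tag{15}$$
Indeed, (14) gives $\int q=A+O(T\mu^{2s})$. Since $|F(\mu y)-F(0)|\le C\min(1,\mu|y|)$, the region $|y|>N$ contributes $O(TN^{-2s})$ to $\int(F(\mu y)-F(0))q$. On $B_N$ we use Taylor's formula and
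$$\lim_{N\to\infty}\int_{B_N}y\,p_*U^{p_*-1}v_\infty\,dy=-m_0\beta .$$
Letting $j\to\infty$ and then $N\to\infty$ proves (15).

*Step 3: the regular parts.* Write
$$w=S*g+\phi,\qquad(1+\kappa)v=S*q+\psi,$$
with $\phi(x)=\mu^\alpha\Phi(\mu x)$ and $\psi(x)=\mu^\alpha\Psi(\mu x)$. Explicitly,
$$\Phi(X)=-\int H(\xi+X,\xi+\mu y)g(y)\,dy+\int G(\xi+X,\xi+\mu y)(1-\eta)w^p\,dy .$$
The same formula holds for $\Psi$, with $q$ and $Vv$ in place of $g$ and $w^p$.

In the variable $\mu y$, the source in the second term of $\Phi$ is $O(\mu^{2s})$ in $L^\infty$. By Lemma 4 it is also $O(\mu^{2s})$ in $C^3(B_{3/4})$. Hence
$$\Phi\to-m_0H_\infty(\cdot,0)\quad\text{in }C^3(\overline B_{1/2}).\tag{16}$$
By (14) and Lemma 2, the second term of $\Psi$ is $O(T\mu^{2s})$ in $L^\infty(B_{1/2})\cap C^2(B_{1/8})$. Applying (15) to the first term and its $X$-derivatives gives, in the same norm,
$$\Psi=-AH_\infty(\cdot,0)+\mu m_0\,\beta\cdot\nabla_yH_\infty(\cdot,0)+o(T).\tag{17}$$
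Symmetry of $H_\infty$ and $\nabla R_\infty(0)=0$ imply that $\nabla_xH_\infty(0,0)=\nabla_yH_\infty(0,0)=0$.

*Step 4: bilinear Pohozaev identities.* Let $(Y,a)$ be either $(x,\frac{2s}{p-1})$ or $(\beta,0)$. Put $\mathcal D=Y\cdot\nabla+a$ and $\mathcal D'=Y\cdot\nabla+pa$. Then
$$\mathcal D(S*g)=S*\mathcal D'g,\qquad\mathcal D'g=\eta V\mathcal Dw+w^p\,Y\cdot\nabla\eta .$$
The first identity gives $\int q\,\mathcal D(w-\phi)=\int((1+\kappa)v-\psi)\mathcal D'g$. By the second, this becomes
$$\kappa\int q\,\mathcal Dw=-\int q\,\mathcal D\phi+\int\psi\,\mathcal D'g-(1+\kappa)\int vw^p\,Y\cdot\nabla\eta.\tag{18}$$
By Lemma 4, $|g|+\langle x\rangle|\nabla g|\le C\langle x\rangle^{-n-2s}$. This justifies dominated convergence below.

For the dilation, the last term of (18) is $O(T\mu^{\alpha+2s})$. Moreover $a\to\alpha/2$ and $\int\mathcal D'g\to-\frac\alpha2m_0$. By (15)–(17), each of the other two terms on the right equals $\mu^\alpha(\frac\alpha2m_0R_\infty(0)A+o(T))$. Thus, for a constant $c_1>0$,
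$$\kappa(c_1\beta_0+o(1))=\mu^\alpha\big(\alpha m_0R_\infty(0)A+o(T)\big).\tag{19}$$

For the translation, the last term of (18) is $O(T\mu^{\alpha+1+2s})$. Put
$$h_1=(\beta\cdot\nabla_x)^2H_\infty(0,0),\qquad h_2=(\beta\cdot\nabla_x)(\beta\cdot\nabla_y)H_\infty(0,0).$$
By (15) and (16),
$$\int q\,\mathcal D\phi=\mu^{\alpha+1}(\mu m_0^2h_1+o(T)).$$
Next, $\int\nabla g=0$ and $|\Psi(\mu x)-\Psi(0)|\le CT\mu|x|$ on the support of $g$. So (17) gives
$$\int\psi\,\mathcal D'g=-\mu^{\alpha+1}\big(m_0\beta\cdot\nabla\Psi(0)+o(T)\big)=-\mu^{\alpha+1}(\mu m_0^2h_2+o(T)).$$
Since $2(h_1+h_2)=D^2R_\infty(0)[\beta,\beta]$, we obtain, for a constant $c_2>0$,
$$\kappa(c_2|\beta|^2+o(1))=-\mu^{\alpha+1}\Big(\tfrac12\mu m_0^2D^2R_\infty(0)[\beta,\beta]+o(T)\Big).\tag{20}$$

*Step 5: signs.* If $\beta_0\ne0$, then (13) and (19) force $\kappa<0$. So $\beta_0=0$ and $\beta\ne0$.

Now (20) gives $\kappa=O(\mu^{\alpha+1}T)$. Inserting this in (19) gives $A=o(T)$, so $T=(1+o(1))\mu$. By Theorem 2, the right side of (20) is then negative. This contradicts $\kappa\ge0$. ∎

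## 6. Proof of Theorem 1

By Propositions 9 and 10 and an argument by contradiction, there is $p_0(n,s,\Theta)<p_*$ such that, for $p_0<p<p_*$, every solution on every admissible domain has second eigenvalue less than $1$. This gives nondegeneracy and Morse index one.

It remains to count the solutions. Fix such $\Omega$ and $p$. On the connected set $\Sigma=\{u\in L^{p+1}(\Omega):u\ge0,\ \|u\|_{p+1}=1\}$, define the continuous maps
$$\mathcal Tu=\frac{Gu^p}{\|Gu^p\|_{p+1}},\qquad J(u)=\int u^p\,Gu^p>0 .$$
Iterating $\mathcal T$ is the nonlinear power method [14]. Its fixed points correspond bijectively to solutions of (1), by scalar multiplication.

Hölder's inequality and the Cauchy–Schwarz inequality for the positive operator $G$ give
$$J(u)\le\|Gu^p\|_{p+1}=\int(\mathcal Tu)^p\,Gu^p\le\sqrt{J(u)J(\mathcal Tu)} .$$
So $J(\mathcal Tu)\ge J(u)$, with equality only if $\mathcal Tu=u$.

Since $p<p_*$, the operator $G:L^{(p+1)/p}\to L^{p+1}$ is compact. Along an orbit of $\mathcal T$, the denominators are bounded below by the initial value of $J$. Hence every orbit is precompact, and each of its limit points is a fixed point.

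Near a fixed point $u$, the map $\mathcal T$ extends to a $C^1$ map on $L^{p+1}$, using $|u|^{p-1}u$ in place of $u^p$. If $\mathcal L$ is the linearized operator of the corresponding solution, then
$$D\mathcal T(u)v=\mathcal Lv-u\int u^p\mathcal Lv .$$
This operator is compact. It takes values in $\{v:\int u^pv=0\}$, and on that subspace it equals $\mathcal L$. Its spectral radius is therefore less than $1$, so $u$ attracts a neighbourhood of itself.

It follows that every orbit converges to a fixed point, and that the basins of attraction are open. These basins are disjoint and cover the connected set $\Sigma$. Hence there is exactly one fixed point, and (1) has exactly one solution. ∎

## References

1. D. Bartolucci, P. Cosentino, R. Dutta, P.-D. Thizy, *Uniqueness of positive solutions of the planar Lane–Emden equation on bounded convex domains*, arXiv:2612.01713.
2. L. Caffarelli, A. Friedman, Duke Math. J. 52 (1985); P. Cardaliaguet, R. Tahraoui, J. Math. Pures Appl. 81 (2002).
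3. H.-G. Chen, P. Luo, S. Peng, F. Zhong, Y. Zhou, *Uniqueness of positive solutions of the Lane–Emden equation in smooth convex planar domains*, arXiv:2611.39692.
4. W. Chen, C. Li, B. Ou, *Classification of solutions for an integral equation*, Comm. Pure Appl. Math. 59 (2006).
5. A. DelaTorre, E. Parini, *Uniqueness of least energy solutions to the fractional Lane–Emden equation in the ball*, arXiv:2310.02228.
6. F. De Marchis, I. Ianni, A. Saldaña, *Asymptotic analysis and uniqueness of positive solutions to slightly subcritical fractional problems in symmetric domains*, arXiv:2611.28503.
7. A. Dieb, I. Ianni, A. Saldaña, *Uniqueness and nondegeneracy for Dirichlet fractional problems in bounded domains via asymptotic methods*, arXiv:2207.11199.
8. S. M. Djitte, F. Sueur, *A few representation formulas for solutions of fractional Laplace equations*, arXiv:2309.09114.
9. M. M. Fall, T. Weth, *Nondegeneracy properties and uniqueness of positive solutions to a class of fractional semilinear equations*; and *Second radial eigenfunctions to a fractional Dirichlet problem and uniqueness for a semilinear equation*, preprints.
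10. M. Grossi, F. Pacella, *On an eigenvalue problem related to the critical exponent*, Math. Z. 250 (2005).
11. M. Grossi, F. Takahashi, *Nonexistence of multi-bubble solutions to some elliptic equations on convex domains*, J. Funct. Anal. 259 (2010).
12. W. Beckner, *Sharp Sobolev inequalities on the sphere and the Moser–Trudinger inequality*, Ann. of Math. 138 (1993).
13. T. Jin, Y. Y. Li, J. Xiong, *The Nirenberg problem and its generalizations: a unified approach*, arXiv:1411.5743.
14. D. W. Boyd, *The power method for $\ell^p$ norms*, Linear Algebra Appl. 9 (1974).
15. H. Li, J. Wei, W. Zou, *Uniqueness, multiplicity and nondegeneracy of positive solutions to the Lane–Emden problem*, J. Math. Pures Appl. 179 (2023).
16. Y. Y. Li, *Remark on some conformally invariant integral equations: the method of moving spheres*, J. Eur. Math. Soc. 6 (2004).
17. X. Liang, W. Peng, S. Tian, W. Wang, *Refined asymptotic estimates, Morse index and nondegeneracy of solutions to a biharmonic problem with large exponents in dimension four*, arXiv preprint, May 2026.
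18. X. Liang, W. Wang, *Convexity of Green kernels for inverse spectral powers and nondegeneracy of Robin centers in convex domains*, arXiv:2609.29288.
19. E. H. Lieb, *Sharp constants in the Hardy–Littlewood–Sobolev and related inequalities*, Ann. of Math. 118 (1983).
20. J. Liu, S. Peng, F. Zhong, *On the uniqueness of the critical point of $\psi_\Omega$*, arXiv:2603.25096.
21. X. Ros-Oton, J. Serra, *The Dirichlet problem for the fractional Laplacian: regularity up to the boundary*, J. Math. Pures Appl. 101 (2014).
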